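\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fs}{\mathcal{F}}
\newcommand{\fsz}{\mathcal{F}_{z_0}}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
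\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pn}[1]{|#1|_{\mathrm{par}}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The regular set of parabolic almost minimizers]{A short proof of free boundary regularity for almost minimizers of the parabolic Signorini problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Jeon and Petrosyan on the regular set of almost minimizers for the parabolic Signorini problem. We use no monotonicity formula for almost minimizers, no epiperimetric inequality, and no classification of homogeneous solutions. We first prove an elementary two-sided \L ojasiewicz inequality in the Gaussian space. It leads to two linear recursions for the $L^2$-norms of the rescalings, from which we obtain the optimal growth, the uniqueness of blowups, and the regularity of the regular set. For the gauge function $r^\al$, the resulting H\"older exponent is $\al/4$ in every dimension.
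\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The parabolic Signorini problem}
Let $n\ge2$. A function $u$, even in $x_n$, solves the \emph{parabolic Signorini problem} with zero thin obstacle in the cylinder $Q_1$ if
\begin{align*}
\Delta u-\pa_tu=0&\quad\text{in }Q_1^+,\\
u\ge0,\quad \pa_n^+u\le0,\quad u\,\pa_n^+u=0&\quad\text{on }Q_1'
\end{align*}
(see Subsection~\ref{subsec:not} for the notation). Its \emph{free boundary} $\Ga(u)$ is the boundary of $\{u=0\}\cap Q_1'$ relative to $Q_1'$. The model solutions are
$$
h_q(x):=\Re\big(q\cdot x'+i|q||x_n|\big)^{3/2},\qquad q\in\R^{n-1}.
$$

Danielli, Garofalo, Petrosyan and To \cite{DGPT17} classified free boundary points by their frequency. They showed that the points of the lowest frequency $3/2$, called \emph{regular}, locally form a graph with H\"older continuous spatial gradient. Shi \cite{Shi20} found another proof, based on a parabolic epiperimetric inequality obtained by compactness. That method was extended to variable coefficients in \cite{AS24}.

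\subsection{Almost minimizers}
Jeon and Petrosyan studied almost minimizers for the elliptic problem in \cite{JP21} and for the parabolic one in \cite{JP23,JP24}. We work in the setting of \cite{JP24}, with the gauge function $r^\al$, $0<\al<1$.

\begin{definition}[unweighted version]\label{def:unw}
A function $u\in W^{1,1}_2(Q_1)$ with $u\ge0$ on $Q_1'$ is an \emph{unweighted almost minimizer} if
$$
\int_{Q_r(z_0)}(1-r^\al)|\D u|^2+2\pa_tu\,(u-w)\le(1+r^\al)\int_{Q_r(z_0)}|\D w|^2
$$
whenever $Q_r(z_0)\Subset Q_1$, $w-u\in L^2(t_0-r^2,t_0;W^{1,2}_0(B_r(x_0)))$, and $w\ge0$ on $Q_r(z_0)\cap Q_1'$.
\end{definition}

\begin{definition}[weighted version]\label{def:w}
Let $z_0\in Q_1'$. A function $u\in\fsz$, nonnegative on $\{x_n=0\}$, has the \emph{weighted almost Signorini property} at $z_0$ if
\begin{multline*}
\int_{\Sigma}\Big[(1-r^\al)(t_0-t)|\D u|^2-\big((x-x_0)\cdot\D u+2(t-t_0)\pa_tu\big)(u-w)\Big]G_{z_0}\\
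\le\int_\Sigma\Big[(1+r^\al)(t_0-t)|\D w|^2+r^\al(u-w)^2\Big]G_{z_0}+\|u\|_{\fsz}^2e^{-1/r}
\end{multline*}
whenever $\Sigma=S_r(t_0)\setminus S_\rho(t_0)$ with $0\le\rho<r$ and $t_0-r^2>-1$, $\int_\Sigma(w^2+|\D w|^2)G_{z_0}<\infty$, and $w\ge0$ on $\Sigma'$.\footnote{The condition at spatial infinity imposed on $u-w$ in \cite{JP24} is automatic, since $C_c^\infty(\R^n)$ is dense in the Gaussian Sobolev space.}
\end{definition}

\begin{definition}
An \emph{almost minimizer} is an unweighted almost minimizer $u\in\fs$ with the weighted property at every $z_0\in Q_1'$. It is \emph{symmetric} if it is even in $x_n$.
\end{definition}

For $z_0\in Q'_{1/2}$ and $0<\de<2$, put
\begin{gather*}
I(r):=\int_{S_r(t_0)}2(t_0-t)|\D u|^2G_{z_0},\qquad J(r):=\int_{S_r(t_0)}u^2G_{z_0},\\
E(r):=\|u\|^2_{\fsz}e^{-1/r}r^{-\de},\qquad N_\de(r):=\frac{I(r)+E(r)}{J(r)},
\end{gather*}
with $N_\de(r)=\infty$ if $J(r)=0$. In \cite{JP24}, a point $z_0\in\Ga(u)\cap Q'_{1/2}$ is called \emph{regular} if the truncated frequency
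\begin{equation}\label{eq:trunc}
\widehat N(r):=\min\Big\{\frac{N_\de(r)}{1-br^\e},\ \ka_0\Big\},\qquad b:=\frac{128(\ka_0+1)}\e,\quad 0<\e\le\al,
\end{equation}
tends to $3/2$ as $r\to0$ for some $\ka_0>2$ and $0<\de<2$. This is the same as saying that $N_\de(r)\to3/2$ for some $\de$. The set of regular points is denoted by $\cR(u)$.

\subsection{Main results}
Throughout the paper, $\g:=\al/4$. We begin with the expansion at an arbitrary free boundary point.

\begin{maintheorem}[Optimal growth and blowups]\label{main:growth}
Let $u$ be a symmetric almost minimizer and $z_0\in\Ga(u)\cap Q'_{1/2}$. There is a unique $q=q(z_0)\in\R^{n-1}$ such that, for $0<r<r_0(\al)$,
\begin{equation}\label{eq:expansion}
\int_{\R^n\times\{t_0-r^2\}}|u-h_q(\cdot-x_0)|^2G_{z_0}\,dx\le C(n,\al)\|u\|_{\fsz}^2r^{3+2\g}.
\end{equation}
Moreover, $I(r)+J(r)\le C(n,\al)\|u\|_{\fsz}^2r^5$ for these $r$. For every $0<\de<2$, we have $N_\de(r)\to3/2$ if $q\ne0$, and $\limsup_{r\to0}N_\de(r)\ge2$ if $q=0$.
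\end{maintheorem}

The next statement is the main theorem of \cite{JP24} (Theorem~7.8 there), with an explicit exponent.

\begin{maintheorem}[Regularity of the regular set]\label{main:reg}
Let $u$ be a symmetric almost minimizer and $z_0\in\cR(u)$. Then $z_0$ has a neighborhood $\cN$ in $Q_1'$ such that, after a rotation in $\R^{n-1}$,
$$
\Ga(u)\cap\cN=\cR(u)\cap\cN=\{x_{n-1}=g(x'',t)\}\cap\cN,
$$
where $\D''g\in H^{\g,\g/2}$ and $g$ is H\"older continuous in $t$ with exponent $(1+\g)/2$.
\end{maintheorem}

The proof in \cite{JP24} starts from Weiss- and Almgren-type monotonicity formulas and an analysis of Almgren blowups. It then brings in the classification of homogeneous solutions from \cite{DGPT17} and the epiperimetric inequality from \cite{Shi20}, and ends with a rotation estimate and a cone argument.

We replace these steps by one elementary inequality, Lemma~\ref{lem:loj}. In self-similar coordinates, it shows that the unit-time increments of the squared $L^2$-norm of an exact solution satisfy two linear recursions. Since these involve no derivatives, they pass to almost minimizers by a single comparison, and iterating them gives Theorem~\ref{main:growth}. Theorem~\ref{main:reg} follows by comparing \eqref{eq:expansion} at pairs of points and using connectedness.

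The only result on the Signorini problem that we quote is the H\"older continuity of $\D u$ from \cite{JP23}, which is also the starting point of \cite{JP24}. The rest is textbook material: Hermite polynomials, the Lions--Magenes lemma, and the existence of gradient flows of convex functionals.

Several ideas come from earlier work. The decomposition in Lemma~\ref{lem:loj} is the Gaussian analogue of the one introduced on the sphere by Colombo, Spolaor and Velichkov \cite{CSV20a}, in the form used by Carducci \cite{Car23} for negative energies. Constrained \L ojasiewicz inequalities were introduced in \cite{CSV20b}. The gradient flow point of view and the convexity of the squared $L^2$-norm appear in \cite{Shi20}, and Hermite expansions are used in \cite{AS26} to bound negative energies at even frequencies. Lemma~\ref{lem:first}(i) and Lemma~\ref{lem:comp} are versions of \cite[Lemmas~2.2 and~4.2]{JP24}, and we prove both. The recursions are in the spirit of Simon's growth estimates \cite{Sim83}, and the two-point comparison is modeled on the treatment of the singular set in \cite{GP09}.

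\subsubsection{Proofs of Theorems~\ref{main:growth} and~\ref{main:reg}}
\begin{itemize}
\item[$\circ$] Theorem~\ref{main:growth} consists of Proposition~\ref{prop:blowup} and Corollary~\ref{cor:freq}.
\item[$\circ$] Theorem~\ref{main:reg} is proved in Section~\ref{sec:reg}.
\end{itemize}
Appendix~\ref{sec:app} is not used in these proofs. It gives a short derivation of the two monotonicity formulas stated in the introduction of \cite{JP24}.

\section{Notation and Preliminaries}

\subsection{Notation}\label{subsec:not}
We write $x=(x',x_n)=(x'',x_{n-1},x_n)$, $z=(x,t)$, and
\begin{gather*}
Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0],\qquad S_r(t_0)=\R^n\times(t_0-r^2,t_0],\\
\Omega'=\Omega\cap\{x_n=0\},\qquad\Omega^\pm=\Omega\cap\{\pm x_n>0\},\qquad\pn{z}=(|x|^2+|t|)^{1/2},\\
G(x,t)=(-4\pi t)^{-n/2}e^{|x|^2/(4t)}\quad(t<0),\qquad G_{z_0}=G(\cdot-z_0).
\end{gather*}
The center is omitted when it is the origin, and $\pa_n^+$ is the $x_n$-derivative from the side $x_n>0$. The space $H^{\be,\be/2}$ consists of the functions that are $\be$-H\"older for $\pn{\cdot}$. We write $u\in W^{1,0}_2$ if $u,\D u\in L^2$, and $u\in W^{1,1}_2$ if also $\pa_tu\in L^2$. The space $\fsz$ has the norm
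\begin{multline*}
\|u\|_{\fsz}=\Big(\int_{\R^n\times(-1,t_0)}\big[u^2+(t_0-t)(|\D u|^2+(\pa_tu)^2)\big]G_{z_0}\Big)^{1/2}\\
+\|u\|_{W^{1,1}_2(B_1\times(-1,t_0))}+\|u\|_{L^\infty(\R^n\times(-1,t_0))},
\end{multline*}
and $u\in\fs$ means that these norms are bounded uniformly in $z_0\in Q_1'$.

In Sections 2--5, $u$ is a symmetric almost minimizer. Once $z_0$ is fixed, we put $M:=\|u\|_{\fsz}$. Unless stated otherwise, constants depend only on $n$ and $\al$.

\subsection{Preliminaries}
We need the following result, with the interior estimate in the form in which it is used in \cite[\S4 and \S6]{JP24}.

\begin{theorem}[{\cite[\S\S3--4]{JP23}}]\label{thm:JP}
There is $\be=\be(n,\al)\in(0,1/2)$ such that every unweighted almost minimizer $u$ is continuous in $Q_1$, $\D u\in H^{\be,\be/2}_{\mathrm{loc}}(Q_1^\pm\cup Q_1')$, and
$$
\|\D u\|_{H^{\be,\be/2}(Q_{1/2}^\pm\cup Q'_{1/2})}\le C\|u\|_{W^{1,0}_2(Q_1)}.
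$$
\end{theorem}

The theorem also applies to $\la u(x_1+rx,t_1+r^2t)$ if $\la>0$, $z_1\in Q_1'$ and $Q_r(z_1)\subset Q_1$, because this rescaling only decreases the gauge function.

\begin{lemma}\label{lem:first}
\textup{(i)} We have $u\,\pa_n^+u=0$ on $Q_1'$.

\textup{(ii)} If $z_0\in\Ga(u)\cap Q'_{1/2}$, then $|u(z)|\le CM\pn{z-z_0}^{1+\be}$ a.e.\ in $\R^n\times(-1,t_0)$.
\end{lemma}

\begin{proof}
For $z_1\in Q_1'$ and $Q_r(z_1)\Subset Q_1$, let $\tilde u(x,t)=r^{-1}u(x_1+rx,t_1+r^2t)$. Take $\tau\in[-1,0)$ and $\zeta\in C_c^\infty(B_1)$ with $\zeta\le\tilde u$ on $Q_1'$. The competitor $\tilde u-\zeta(x)\chi_{(\tau,0)}(t)$ in the rescaled Definition~\ref{def:unw} gives
\begin{multline}\label{eq:test}
\int_{B_1}\big(\tilde u(\cdot,0)-\tilde u(\cdot,\tau)\big)\zeta+(1+r^\al)\int_\tau^0\!\!\int_{B_1}\D\tilde u\cdot\D\zeta\\
\le r^\al\int_{Q_1}|\D\tilde u|^2+\int_{B_1}|\D\zeta|^2.
\end{multline}

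(i) Suppose $u(z_1)>0$. Then any fixed $\zeta$ is allowed for small $r$. As $r\to0$, the function $\tilde u(x,t)-\tilde u(0,t)$ converges uniformly, together with its spatial gradient, to $\D'u(z_1)\cdot x'+\pa_n^+u(z_1)|x_n|$. Choose $\tau=-1$ and $\zeta$ with $\int_{B_1}\zeta=0$ and $\int_{B_1'}\zeta=1$. In the limit, \eqref{eq:test} for $\la\zeta$ becomes $-2\la\,\pa_n^+u(z_1)\le\la^2\int|\D\zeta|^2$ for every $\la\in\R$. Hence $\pa_n^+u(z_1)=0$.

(ii) We have $u(z_0)=0$, and $\D'u(z_0)=0$ because $u\ge0$ on $Q_1'$. Since $z_0$ is a limit of points of $Q_1'$ where $u>0$, part (i) gives $\pa_n^+u(z_0)=0$. By Theorem~\ref{thm:JP} in $Q_{1/2}(z_0)$, we get $|\D u|\le L:=CMr^\be$ in $Q_r(z_0)$ for $r\le1/4$.

Fix $\zeta_0\in C_c^\infty(B_1^+)$ with $\zeta_0\ge0$ and $\int\zeta_0=1$. With $z_1=z_0$ and $\zeta=\pm L\zeta_0$, inequality \eqref{eq:test} yields $|\int(\tilde u(\cdot,0)-\tilde u(\cdot,\tau))\zeta_0|\le CL$ for all $\tau$. As $\tilde u(0,0)=0$ and $|\D\tilde u|\le L$, it follows that $|\tilde u|\le CL$ in $Q_1$. Thus $|u|\le CMr^{1+\be}$ in $Q_r(z_0)$. Outside $Q_{1/4}(z_0)$ we use $|u|\le M$.
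\end{proof}

\subsection{Self-similar coordinates}
Let $d\mu=G(y,-1)\,dy$, and denote by $\ip{\cdot,\cdot}$ and $\|\cdot\|$ the inner product and the norm of $L^2(\mu)$. On $W^{1,2}(\mu)$ we consider the forms
$$
D(v,w):=2\int\D v\cdot\D w\,d\mu,\qquad W(v,w):=D(v,w)-\tfrac32\ip{v,w},
$$
and we write $D(v)=D(v,v)$ and $W(v)=W(v,v)$. Let $\cK$ be the convex cone of functions in $W^{1,2}(\mu)$ that are even in $y_n$ and nonnegative on $\{y_n=0\}$.

Given $z_0\in Q'_{1/2}$, define for $s\ge1$
$$
f(s):=u(x_0+e^{-s}\,\cdot\,,\ t_0-e^{-2s}),\qquad U(s):=e^{3s/2}f(s).
$$
Then $f(s)\in\cK$ for a.e.\ $s$, and $f\in L^2_{\mathrm{loc}}(W^{1,2}(\mu))$. The $s$-derivative of $f$ is $f'=-y\cdot\D f+2e^{-2s}\pa_tu$. Integration by parts gives $\||y|w\|\le C\|w\|_{W^{1,2}(\mu)}$, so $f'\in L^2_{\mathrm{loc}}(W^{1,2}(\mu)^*)$. By the Lions--Magenes lemma \cite[Ch.~III, Lemma~1.2]{Tem77}, any function $f$ with these two integrability properties is continuous with values in $L^2(\mu)$, and $(\|f\|^2)'=2\ip{f',f}$. We always use the continuous representative.

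From now on $r=e^{-\si}$. Since $G_{z_0}\,dx\,dt=2e^{-2s}d\mu\,ds$, we have
\begin{equation}\label{eq:IJ}
I(r)=2\int_\si^\infty D(f)e^{-2s}ds,\qquad J(r)=2\int_\si^\infty\|f\|^2e^{-2s}ds.
\end{equation}
Definition~\ref{def:w} with $\rho=e^{-\tau}>0$ becomes
\begin{multline}\label{eq:am}
\int_\si^\tau\big[D(f)-D(w)+2\ip{f',f-w}\big]e^{-2s}ds\\
\le r^\al\int_\si^\tau\big[D(f)+D(w)+2\|f-w\|^2\big]e^{-2s}ds+M^2e^{-1/r}
\end{multline}
for all $w\in L^2(\si,\tau;W^{1,2}(\mu))$ that are nonnegative on $\{y_n=0\}$.

In these coordinates, exact solutions are gradient flows.

\begin{theorem}[{\cite[Th\'eor\`eme~3.2]{Bre73}}]
Let $\Phi$ be a convex, lower semicontinuous functional with dense domain in a Hilbert space. Every element of the space is the initial value of a continuous curve $v$ on $[\si,\infty)$ such that $v$ and $\Phi(v)$ are locally Lipschitz on $(\si,\infty)$, and $-v'\in\pa\Phi(v)$ and $\Phi(v)'=-\|v'\|^2$ a.e.
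\end{theorem}

We apply this in the even subspace of $L^2(\mu)$, with $\Phi=D/2$ on $\cK$ and $\Phi=+\infty$ elsewhere. We call the resulting curve $v$ a \emph{Signorini flow}. For a.e.\ $s>\si$, we have $v\in\cK$ and
\begin{gather}
\ip{v',w-v}+D(v,w-v)\ge0\quad\text{for all }w\in\cK,\label{eq:vi}\\
(\|v\|^2)'=2\ip{v',v}=-2D(v),\qquad D(v)'=-2\|v'\|^2.\label{eq:en}
\end{gather}
The first identity in \eqref{eq:en} comes from the choices $w=0$ and $w=2v$.

\section{A \L ojasiewicz-type inequality}

This section concerns exact solutions only. Let $\cH:=\{h_q:q\in\R^{n-1}\}\subset\cK$ and $\psi:=|y_n|/\sqrt2$, so that
$$
\|\psi\|=1,\qquad W(\psi)=-\tfrac12.
$$
We use three simple facts.

(a) Each $h\in\cH$ is harmonic off the thin space and satisfies $y\cdot\D h=\frac32h$. Integration by parts therefore gives
$$
W(h,w)=-4\int_{\{y_n=0\}}w\,\pa_n^+h\;G(y',0,-1)\,dy'.
$$
On the thin space, $h_q=(q\cdot y')_+^{3/2}$ and $\pa_n^+h_q=-\frac32|q|(q\cdot y')_-^{1/2}$. Hence
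$$
W(h)=W(h,\psi)=0,\qquad W(h,w)\ge0\quad\text{for }w\in\cK.
$$

(b) We have $\int y'h_q\,d\mu=2\int\D'h_q\,d\mu=c_n|q|^{1/2}q$. Here $c_n>0$, because $\D'h_q$ is a nonnegative multiple of $q$. Thus the first moment is a homeomorphism of $\cH$ onto $\R^{n-1}$, and $\cH$ is closed in $L^2(\mu)$.

(c) The Hermite polynomials of degree $k$ are the eigenfunctions of $D$ with eigenvalue $k$. So $W(\phi)\ge\frac12\|\phi\|^2$ if $\phi$ is orthogonal to all affine functions.

\begin{lemma}\label{lem:loj}
Let $F\in\cK$ and $\xi\in L^2(\mu)$ satisfy $\ip{\xi,w-F}+W(F,w-F)\ge0$ for all $w\in\cK$. Then
$$
|W(F)|\le2\|\xi\|^2,\qquad\text{and}\qquad\|F-h\|\le4\|\xi\|\quad\text{for some }h\in\cH.
$$
\end{lemma}

\begin{proof}
By (b), there is $h\in\cH$ with the same first moment as $F$. Choose $c\in\R$ so that $\phi:=F-h-c\psi$ has mean zero. By symmetry, $\phi$ is then orthogonal to all affine functions.

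Since $\psi$ vanishes on the thin space, both $F-\phi=h+c\psi$ and $F+c\psi$ belong to $\cK$. Using them as $w$, we get
$$
W(F,\phi)\le\|\xi\|\|\phi\|,\qquad -W(F,c\psi)\le\|\xi\||c|.
$$
By (a), $W(h+c\psi)=-c^2/2$ and $W(h+\phi)=2W(h,F)+W(\phi)\ge W(\phi)$. We expand $W(F-\phi)$ and $W(F-c\psi)$ and use (c) to find
\begin{align*}
-\tfrac12c^2&=W(F-\phi)\ge W(F)-2\|\xi\|\|\phi\|+\tfrac12\|\phi\|^2,\\
\tfrac12\|\phi\|^2&\le W(F-c\psi)\le W(F)+2\|\xi\||c|-\tfrac12c^2.
\end{align*}
As $2\|\xi\|\la-\la^2/2\le2\|\xi\|^2$ for all $\la$, the first line gives $W(F)\le2\|\xi\|^2$ and the second gives $W(F)\ge-2\|\xi\|^2$.

Eliminating $W(F)$ between the two lines gives $c^2+\|\phi\|^2\le2\|\xi\|(|c|+\|\phi\|)$. Therefore $\|F-h\|\le|c|+\|\phi\|\le4\|\xi\|$.
\end{proof}

The constant $2$ is sharp on both sides, as the solutions $-|x_n|$ and $x_1^2-x_n^2$ show. This sharpness is what allows us to start from any growth exponent larger than $1$, such as the one in Lemma~\ref{lem:first}.

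For a curve $V$ in $L^2(\mu)$, set
$$
A_V(s):=\|V(s)\|^2-\|V(s+1)\|^2.
$$

\begin{lemma}\label{lem:flow}
Let $v$ be a Signorini flow on $[\si,\infty)$ and $V(s):=e^{3s/2}v(s)$. Then
\begin{equation}\label{eq:rec}
A_V(\si+1)\le e^{-1}A_V(\si),\qquad A_V(\si+1)\le e\,A_V(\si).
\end{equation}
Moreover, there is $h\in\cH$ such that
\begin{equation}\label{eq:dist}
\|V(s)-h\|^2\le7\big(A_V(\si)-A_V(\si+2)\big)\quad\text{for }s\in[\si+1,\si+2].
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega(s):=W(V(s))=e^{3s}\big(D(v)-\frac32\|v\|^2\big)$. By \eqref{eq:en},
$$
(\|V\|^2)'=-2\omega,\qquad\omega'=e^{3s}\big(6D(v)-\tfrac92\|v\|^2-2\|v'\|^2\big)=-2\|V'\|^2.
$$
Since $\cK$ is a cone, \eqref{eq:vi} says that Lemma~\ref{lem:loj} applies with $F=V(s)$ and $\xi=V'(s)$ for a.e.\ $s$. Hence $\omega'\le-|\omega|$, so that both $e^s\omega$ and $e^{-s}\omega$ are nonincreasing. As $A_V(s)=2\int_s^{s+1}\omega$, this proves \eqref{eq:rec}.

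Next, since $\omega$ is nonincreasing,
$$
\la^2:=\int_{\si+1}^{\si+2}\|V'\|^2ds=\tfrac12\big(\omega(\si+1)-\omega(\si+2)\big)\le\tfrac14\big(A_V(\si)-A_V(\si+2)\big).
$$
Choose $s_*\in[\si+1,\si+2]$ at which Lemma~\ref{lem:loj} applies and $\|V'(s_*)\|\le\la$. Then $\|V(s_*)-h\|\le4\la$ for some $h\in\cH$. On this interval $\|V(s)-V(s_*)\|\le\la$, so $\|V(s)-h\|\le5\la$, and \eqref{eq:dist} follows.
\end{proof}

\section{Growth estimates and $3/2$-homogeneous blowups}

In this section we transfer Lemma~\ref{lem:flow} to almost minimizers. Fix $z_0\in\Ga(u)\cap Q'_{1/2}$, define $\si_0$ by $e^{-\al\si_0}=1/4$, and put $m(s):=\|U(s)\|^2$. By \eqref{eq:IJ},
\begin{equation}\label{eq:Jprime}
\tfrac12rJ'(r)=r^2\|f(\si)\|^2=r^5m(\si).
\end{equation}

\begin{lemma}[Comparison]\label{lem:comp}
Let $\si\ge\si_0$, let $v$ be the Signorini flow with $v(\si)=f(\si)$, and let $V=e^{3s/2}v$. Then
\begin{gather}
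\|U(s)-V(s)\|^2\le Ce^{-\al\si}\big(m(\si)+M^2e^{-\si}\big)\quad\text{for }s\in[\si,\si+3],\label{eq:close}\\
\Big|\sqrt{I(r)+J(r)}-\sqrt{rJ'(r)/2}\Big|\le3r^{\al/2}\sqrt{rJ'(r)/2}+2Me^{-1/(2r)}.\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:en} and \eqref{eq:Jprime},
\begin{equation}\label{eq:vnorm}
2\int_\si^\infty\big(\|v\|^2+D(v)\big)e^{-2s}ds=r^2\|f(\si)\|^2=r^5m(\si).
\end{equation}
In particular, $v$ is a competitor in \eqref{eq:am}. Let $d:=f-v$. Taking $w=f(s)$ in \eqref{eq:vi}, we obtain for a.e.\ $s>\si$
$$
(\|d\|^2)'\le2\ip{f',d}+2D(v,d)=2\ip{f',d}+D(f)-D(v)-D(d).
$$
We multiply by $e^{-2s}$, integrate over $(\si,\tau)$, and use $d(\si)=0$ and \eqref{eq:am}. Since $D(f)\le2D(d)+2D(v)$, this gives
\begin{multline*}
e^{-2\tau}\|d(\tau)\|^2+\int_\si^\tau\big(2\|d\|^2+D(d)\big)e^{-2s}ds\\
\le r^\al\int_\si^\tau\big(2\|d\|^2+2D(d)+3D(v)\big)e^{-2s}ds+M^2e^{-1/r}.
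\end{multline*}
By $r^\al\le1/4$ and \eqref{eq:vnorm}, we conclude that
$$
e^{-2\tau}\|d(\tau)\|^2+\frac12\int_\si^\tau\big(\|d\|^2+D(d)\big)e^{-2s}ds\le\frac32r^{5+\al}m(\si)+M^2e^{-1/r}.
$$
For $\tau\le\si+3$ this implies \eqref{eq:close}, because $r^{-5}e^{-1/r}\le Cr^{1+\al}$. To get \eqref{eq:energy}, let $\tau\to\infty$ and apply the triangle inequality to $f=v+d$ for the norm whose square is the left-hand side of \eqref{eq:vnorm}.
\end{proof}

\begin{proposition}\label{prop:blowup}
There is a unique $q\in\R^{n-1}$ such that
\begin{equation}\label{eq:conv}
\|U(s)-h_q\|\le CMe^{-\g s}\quad\text{for }s\ge\si_0+1.
\end{equation}
Moreover, $m(s)\le CM^2$ for $s\ge\si_0$. If $q=0$, then $m(s)\le C_\theta M^2e^{\theta s}$ for every $\theta>-1$.
\end{proposition}

In the original variables, \eqref{eq:conv} is \eqref{eq:expansion}.

\begin{proof}
The case $M=0$ is trivial, so by homogeneity we assume $M=1$. Call $\theta$ \emph{admissible} if $m(s)\le C_\theta e^{\theta s}$ for all $s\ge\si_0$. In this proof, constants may also depend on $\theta$. By Lemma~\ref{lem:first}(ii), $\|f(s)\|\le Ce^{-(1+\be)s}$, so $1-2\be\in(0,1)$ is admissible.

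\medskip\noindent\emph{Step 1.} We claim that if $\theta\in(\al/2-1,1)$ is admissible, then
\begin{equation}\label{eq:A}
|A_U(s)|\le Ce^{\la s}\quad\text{for }s\ge\si_0,\qquad\la:=\theta-\al/2\in(-1,1).
\end{equation}
Let $\si\ge\si_0$ and let $V$ be as in Lemma~\ref{lem:comp}. By \eqref{eq:close}, on $[\si,\si+3]$ we have
\begin{equation}\label{eq:UV}
\|U-V\|\le Ce^{(\theta-\al)\si/2},\qquad\big|\|U\|^2-\|V\|^2\big|\le Ce^{\la\si}.
\end{equation}
Therefore \eqref{eq:rec} yields, with either sign,
$$
A_U(\si+1)\le e^{\pm1}A_U(\si)+Ce^{\la\si}\quad\text{for all }\si\ge\si_0.
$$
With the minus sign, we iterate forward from $\si\in[\si_0,\si_0+1)$. Since $\la>-1$,
$$
A_U(\si+k)\le e^{-k}A_U(\si)+C\sum_{j=0}^{k-1}e^{j-k}e^{\la(\si+j)}\le Ce^{\la(\si+k)}.
$$
With the plus sign, we iterate backward to any $\si\ge\si_0$:
$$
A_U(\si)\ge e^{-k}A_U(\si+k)-C\sum_{j=0}^{k-1}e^{-j}e^{\la(\si+j)}.
$$
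As $k\to\infty$, the first term tends to $0$ because $\theta<1$, and the sum is at most $Ce^{\la\si}$. This proves \eqref{eq:A}.

\medskip\noindent\emph{Step 2.} We have $m(s+1)=m(s)-A_U(s)$. Summing \eqref{eq:A}, we see that if $\theta\in[0,1)$ is admissible, then so is $\max\{\theta-\al/4,0\}$. After finitely many repetitions, we find that $0$ is admissible.

\medskip\noindent\emph{Step 3.} Take $\theta=0$ in \eqref{eq:A} and \eqref{eq:UV}. Then $|A_V(\si)|+|A_V(\si+2)|\le Ce^{-\al\si/2}$. By \eqref{eq:dist} and \eqref{eq:UV}, for each $\si\ge\si_0$ there is $h^\si\in\cH$ with
$$
\|U(s)-h^\si\|\le Ce^{-\g\si}\quad\text{for }s\in[\si+1,\si+2].
$$
The intervals for $\si$ and $\si+1$ share an endpoint, so $\|h^{\si+1}-h^\si\|\le Ce^{-\g\si}$. Hence $h^{\si_0+k}$ converges geometrically to some $h_q$ in the closed set $\cH$, and \eqref{eq:conv} follows. The vector $q$ is unique by (b).

\medskip\noindent\emph{Step 4.} If $q=0$, then $m(s)\to0$, so $m(s)=\sum_{j\ge0}A_U(s+j)$. By \eqref{eq:A}, if $\theta\in(\al/2-1,0]$ is admissible, then so is $\theta-\al/2$. Thus every $\theta>-1$ is admissible.
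\end{proof}

\begin{corollary}\label{cor:freq}
We have $I(r)+J(r)\le CM^2r^5$ for $r\le e^{-\si_0}$. Let $0<\de<2$. If $q\ne0$, then $N_\de(r)\to3/2$ as $r\to0$. If $q=0$, then $\limsup_{r\to0}N_\de(r)\ge2$. In particular, $z_0\in\cR(u)$ if and only if $q(z_0)\ne0$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:Jprime}, \eqref{eq:energy} and $m\le CM^2$.

If $q\ne0$, then $m\to\|h_q\|^2>0$. By \eqref{eq:Jprime} and \eqref{eq:energy}, $J\sim\frac25\|h_q\|^2r^5$ and $I+J\sim\|h_q\|^2r^5$. Hence $N_\de\to3/2$.

Now let $q=0$, and suppose that $N_\de(r)\le\ka<2$ for all small $r$. Then $J>0$, $I\le\ka J$, and $M^2e^{-1/r}\le2r^\de J$. So \eqref{eq:energy} gives $rJ'\le(2+2\ka+o(1))J$. Consequently, $J(r)\ge cr^p$ for small $r$, with some $c>0$ and $p<6$. On the other hand, \eqref{eq:Jprime} and Proposition~\ref{prop:blowup} give $J(r)\le C_\theta M^2r^{5-\theta}$ for every $\theta>-1$. This is a contradiction.
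\end{proof}

\section{Regularity of the regular set}\label{sec:reg}

It remains to deduce Theorem~\ref{main:reg} from \eqref{eq:expansion}. In this section, constants may also depend on $u$ and on the lower bound $c_0$ below.

\begin{lemma}[Comparison of blowups]\label{lem:two}
For every $c_0>0$ there are $C,d_0>0$ with the following property. Let $z_1,z_2\in\Ga(u)\cap Q'_{1/2}$, $q_j=q(z_j)$, and $d=\pn{z_1-z_2}$. If $|q_1|\ge c_0$ and $0<d\le d_0$, then
$$
|q_1-q_2|\le Cd^\g,\qquad|q_1\cdot(x_2'-x_1')|\le Cd^{1+\g}.
$$
\end{lemma}

\begin{proof}
Let $t=\min\{t_1,t_2\}-d^2$. Then $d^2\le t_j-t\le2d^2$, and $G_{z_j}(\cdot,t)\ge c\,d^{-n}$ on $B_{2d}(x_1)$. We apply \eqref{eq:expansion} at $z_1$ and at $z_2$ on the time level $t$, and rescale by $d$. With $p=(x_2-x_1)/d$, $k_1=h_{q_1}$ and $k_2=h_{q_2}(\cdot-p)$, this gives
$$
\|k_1-k_2\|_{L^2(B_2)}\le Cd^\g.
$$

Each $k_j$ is superharmonic, nonnegative on the thin space, and harmonic off its zero set in the thin space. So $k_1$ is harmonic in $\{k_1>k_2\}$, and $(k_1-k_2)_+$ is subharmonic. The same holds for $(k_2-k_1)_+$. Therefore $|k_1-k_2|\le Cd^\g$ in $B_1$.

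On the thin ball $B$ of radius $1/4$ centered at $q_1/(2|q_1|)$, we have $q_1\cdot x'\ge c_0/4$. Using $X^{1/2}|X-Y|\le|X^{3/2}-Y^{3/2}|$ for $X,Y\ge0$, we obtain
$$
\big|q_1\cdot x'-\big(q_2\cdot(x'-p')\big)_+\big|\le Cd^\g\quad\text{on }B.
$$
If $d_0$ is small, this forces $q_2\cdot(x'-p')>0$ on $B$. Hence the affine function $(q_1-q_2)\cdot x'+q_2\cdot p'$ is bounded by $Cd^\g$ on $B$, and so are its coefficients. Since $|p'|\le1$, both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:reg}]
By Corollary~\ref{cor:freq}, $q_0:=q(z_0)\ne0$. After a rotation, $q_0=|q_0|e_{n-1}$. We write points of the thin space as $z=(\bar z,a)$, with $\bar z=(x'',t)$ and $a=x_{n-1}$. For small $\rho>0$, let
$$
\cN:=\{z\in Q_1':|x''-x_0''|<\rho,\ |t-t_0|<\rho^2,\ |a-a_0|<\rho\}\subset Q'_{1/2}.
$$

\medskip\noindent\emph{Step 1.} We show that $\Ga(u)\cap\cN$ lies on a Lipschitz graph. By Lemma~\ref{lem:two}, $|q(z)-q_0|\le C\rho^\g\le|q_0|/2$ on $\Ga(u)\cap\cN$. Hence all points of this set are regular, and Lemma~\ref{lem:two} applies with $c_0=|q_0|/2$ to any two of them. For such points $z_1,z_2$ at distance $d$,
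$$
|q_0||a_2-a_1|\le|q_1\cdot(x_2'-x_1')|+|q_1-q_0|\,d\le C\rho^\g d.
$$
If $\rho$ is small, then $|a_2-a_1|\le d/3$. Therefore
\begin{equation}\label{eq:lip}
|a_2-a_1|\le\tfrac12\pn{\bar z_2-\bar z_1},\qquad d\le\tfrac32\pn{\bar z_2-\bar z_1}.
\end{equation}
It follows that the function
$$
g(\bar z):=\inf\big\{a_1+\tfrac12\pn{\bar z-\bar z_1}:z_1\in\Ga(u)\cap\cN\big\}
$$
is $\frac12$-Lipschitz for $\pn{\cdot}$, and that its graph contains $\Ga(u)\cap\cN$.

On the base of $\cN$ we have $|g-a_0|\le\rho/\sqrt2$. So each of the two sets $\cN_\pm:=\cN\cap\{\pm(a-g(\bar z))>0\}$ is connected. Neither meets $\Ga(u)$. Consequently, on each of them $u$ is either identically zero or everywhere positive.

\medskip\noindent\emph{Step 2.} We now determine which alternative occurs. Let
$$
u_r(x,t):=r^{-3/2}u(x_0+rx,t_0+r^2t).
$$
The weight $G$ is bounded below on $B_4\times(-17,-1]$. By the growth estimate in Corollary~\ref{cor:freq}, the functions $u_r$ are bounded in $W^{1,0}_2$ of this cylinder for small $r$. By Theorem~\ref{thm:JP}, the gradients $\D u_r(\cdot,-1)$ are bounded in $C^\be(B_2^+\cup B_2')$. Also, $u_r(\cdot,-1)\to h_{q_0}$ in $L^2(B_2)$ by \eqref{eq:conv}. Hence the convergence holds in $C^1(B_2^+\cup B_2')$, and for small $r$
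$$
u_r(e_{n-1},-1)>0,\qquad\pa_n^+u_r(-e_{n-1},-1)<0.
$$
By Lemma~\ref{lem:first}(i), $u_r(-e_{n-1},-1)=0$.

The points $(x_0\pm re_{n-1},t_0-r^2)$ belong to $\cN_\pm$, because $|g(x_0'',t_0-r^2)-a_0|\le r/2$. Thus $u>0$ in $\cN_+$ and $u=0$ in $\cN_-$. Every point of the graph of $g$ in $\cN$ lies in the closure of both sets, so $\Ga(u)\cap\cN$ is the whole graph.

\medskip\noindent\emph{Step 3.} For $z=(\bar z,g(\bar z))$, put $\nu(\bar z):=-q''(z)/q_{n-1}(z)$, and note that $q_{n-1}(z)\ge|q_0|/2$. By Lemma~\ref{lem:two} and \eqref{eq:lip}, $\nu\in H^{\g,\g/2}$ and
$$
|g(\bar z_2)-g(\bar z_1)-\nu(\bar z_1)\cdot(x_2''-x_1'')|\le C\pn{\bar z_2-\bar z_1}^{1+\g}.
$$
Taking $t_1=t_2$ shows that $\D''g=\nu$. Taking $x_1''=x_2''$ gives the H\"older continuity in $t$.
\end{proof}

\appendix

\section{The monotonicity formulas}\label{sec:app}

For completeness, we derive the monotonicity statements of \cite{JP24} from \eqref{eq:am}. The competitor is the homogeneous replacement used there, which goes back to Weiss \cite{Wei99}. Only the computation is shorter. Symmetry plays no role in \eqref{eq:IJ} and \eqref{eq:am}, and we do not assume it.

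\begin{theorem}
Let $u\in\fsz$ have the weighted almost Signorini property at $z_0\in Q'_{1/2}$. Fix $\ka_0>2$, $0<\de<2$ and $0<\e\le\al$, and let $b$ be as in \eqref{eq:trunc}. For $0<\ka<\ka_0$ and $a=8(\ka+1)/\al$, the function
$$
\cW_\ka(r):=e^{ar^\al}r^{-2\ka-2}\big(I(r)-\ka(1-br^\e)J(r)+E(r)\big)
$$
is nondecreasing for $0<r<r_0(\ka_0,\e)$. So is $\widehat N(r)$.
\end{theorem}

\begin{proof}
Write $k=2\ka+2$, $\eta=r^\al$ and $\theta=br^\e$. For a.e.\ $\si$, the function $w(s)=e^{-\ka(s-\si)}f(\si)$ is a competitor in \eqref{eq:am}. Let $I_w$, $J_w$ and $P$ be the integrals of $D(w)$, $\|w\|^2$ and $\|f-w\|^2$ against $2e^{-2s}ds$ over $(\si,\infty)$. Then $rI'=kI_w$, $rJ'=kJ_w$, and $J_w-J\ge-2\sqrt{JP}$. Since $w'=-\ka w$,
$$
2\ip{f',f-w}=(\|f-w\|^2)'+\ka\big(\|w\|^2-\|f\|^2+\|f-w\|^2\big).
$$
We insert this in \eqref{eq:am} and let $\tau\to\infty$. The first term on the right contributes at least $2P\ge2\eta P$, so
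$$
(1+\eta)I_w\ge(1-\eta)I+\ka(J_w-J+P)-2E.
$$
On the other hand, differentiation gives
\begin{multline*}
k^{-1}r^{k+1}e^{-a\eta}\,\cW_\ka'=I_w-(1-4\eta)I-\ka(1-\theta)(J_w-J)\\
+\ka\Big(\frac{\e\theta}k-4\eta(1-\theta)\Big)J+\Big(\frac{1/r-\de}k-1+4\eta\Big)E.
\end{multline*}
Since $\frac{1-\eta}{1+\eta}\ge1-4\eta$ and $\e\theta/k\ge64\eta$, the right-hand side is at least
$$
\ka\Big[\Big(\theta-\frac\eta{1+\eta}\Big)(J_w-J)+\frac P2+\frac{\e\theta}{2k}J\Big]+\Big(\frac{1/r-2}k-3\Big)E.
$$
The first term in the bracket is at least $-2\theta\sqrt{JP}\ge-P/2-2\theta^2J$. Hence $\cW_\ka'\ge0$ a.e.\ when $\theta\le\e/(4k)$ and $1/r\ge3k+2$, which is the case for $r<r_0(\ka_0,\e)$. As $\cW_\ka$ is locally absolutely continuous, it is nondecreasing.

Finally, for $0<\ka<\ka_0$ we have $\widehat N(r)<\ka$ exactly when $\cW_\ka(r)<0$. So $\widehat N$ is nondecreasing as well.
\end{proof}

In particular, $\widehat N(0+)$ exists. At a free boundary point of a symmetric almost minimizer, Corollary~\ref{cor:freq} shows that it is either $3/2$ or at least $2$. This is the frequency gap of \cite[Lemma~4.6]{JP24}.

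\end{document}
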